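\documentclass[12pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\begin{trivlist}\item {\it #1.\,}}
  {\mbox{}~\hfill~$\Box$\end{trivlist}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Parity Argument for Normal Toric Ideals\\ of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dueck, Ho\c{s}ten and Sturmfels showed that a normal toric ideal of
codimension two has a squarefree Gr\"obner basis which is also a minimal
generating set. A short elementary proof is given, based on reducing the
lattice of relations modulo two.
\end{abstract}

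\section{Introduction}

Fix a matrix $\A \in \N^{d \times n}$ of rank $d$, with kernel
$\ker(\A) \subset \R^n$ and lattice of relations $L = \ker(\A) \cap \Z^n$.
A vector $z \in L$ with positive part $z^+$ and negative part $z^-$ gives
the binomial $g_z = x^{z^+} - x^{z^-}$. Over any field $\mathbb{K}$, these
binomials generate the toric ideal $I_\A \subset \mathbb{K}[x_1,\ldots,x_n]$,
whose codimension is the rank $n-d$ of $L$. One calls $\A$ and $I_\A$
{\em normal} when the semigroup $\N\A$ contains every point of the group
$\Z\A$ that lies in the cone $C(\A) = \R_{\geq 0}\A$. The purpose of this
note is to give a simple proof of the main theorem of \cite{DHS}.

\begin{theorem}[Dueck, Ho\c{s}ten, Sturmfels] \label{main}
If $I_\A$ is normal of codimension $2$, then there is a term order for which
the initial ideal of $I_\A$ is squarefree and the reduced Gr\"obner basis is
a minimal generating set of $I_\A$.
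\end{theorem}

We compare vectors coordinatewise and write $\one = (1,\ldots,1)$. Two
linearly independent vectors $u,v \in L$ form a {\em squarefree pair} if
\[ u \leq \one, \qquad v \leq \one, \qquad u+v \leq \one . \]
These inequalities say that $x^{u^+}$ and $x^{v^+}$ are squarefree and
coprime. Section~2 produces such a pair from the three nonzero classes of
$L/2L$. Section~3 shows that $g_u, g_v, g_{u+v}$ is then a Gr\"obner basis,
and deduces Theorem~\ref{main}. Section~4, which is not needed for that
proof, records a by-product.

\begin{theorem} \label{criterion}
For $n-d=2$, each of these conditions implies the other two: \\
(i) The matrix $\A$ is normal. \\
(ii) Every $h \in \Z\A$ with $2h \in \N\A$ or $3h \in \N\A$ lies in $\N\A$. \\
(iii) The lattice $L$ contains a squarefree pair.
\end{theorem}

The only earlier proof of Theorem~\ref{main} known to us is the one in
\cite{DHS}. It combines Hochster's theorem that normal toric ideals are
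Cohen-Macaulay \cite{Ho}, the structure theory of Peeva and Sturmfels
\cite{PS}, the Hilbert-Burch theorem, and the existence of a squarefree term
in each minimal binomial generator. It then works through the possible sign
patterns of two types of Gale diagrams. None of this is used below. Related
results for other families of toric ideals appear in \cite{GMT,KMS}.

Several of our ingredients are borrowed. Lemma~\ref{round} is one half of
Seb\H{o}'s normality criterion \cite{Se}, and its proof is the one in
\cite[Proposition~3]{DHS}. Rounding a half-integral vector and looking for
coprime initial terms both occur in the treatment of complete intersections
in \cite{DHS}. Generating sets of the shape $g_u,g_v,g_{u+v}$ are familiar
from \cite{PS}, and sorting lattice vectors modulo $2$ is a classical device
of Minkowski and Voronoi. What is new here is the direct construction of a
squarefree pair, and the derivation of the whole theorem from that pair.

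\section{Squarefree Pairs}

This section contains the only use of normality in the proof of
Theorem~\ref{main}. It enters through the following rounding property.

\begin{lemma} \label{round}
If $\A$ is normal and $y \in \ker(\A)$, then some $z \in L$ satisfies
$z \leq \lceil y \rceil$.
\end{lemma}

\begin{proof}
The point $\A \lceil y \rceil = \A(\lceil y \rceil - y)$ lies in
$\Z\A \cap C(\A)$, so it equals $\A m$ for some $m \in \N^n$. Take
$z = \lceil y \rceil - m$.
\end{proof}

\begin{proposition} \label{pair}
If $\A$ is normal and $n-d=2$, then $L$ contains a squarefree pair.
\end{proposition}

\begin{proof}
For $t \in L$, Lemma~\ref{round} gives $z \in L$ with
$z \leq \lceil -t/2 \rceil \leq (\one - t)/2$, and so $t + 2z \leq \one$.
Hence the three nonzero classes of $L/2L \cong (\Z/2\Z)^2$ have
representatives $p,q,r \leq \one$. Any two of these are linearly independent,
since their determinant with respect to a basis of $L$ is odd.

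If two of them form a squarefree pair, we are done. Otherwise any two of
them have a coordinate in which both equal $1$. The third vector is even in
that coordinate, because $p+q+r \in 2L$. So the three coordinates obtained
in this way are distinct, and after renumbering we have
\[
p = (1-a,\,1,\,1,\ldots), \quad
q = (1,\,1-b,\,1,\ldots), \quad
r = (1,\,1,\,1-c,\ldots)
\]
with odd positive integers $a,b,c$. As $L$ has rank $2$, the determinant
$ab+bc+ca-abc$ of the nine displayed entries vanishes, that is,
\[ \frac1a + \frac1b + \frac1c \,=\, 1 . \]
Thus none of $a,b,c$ is $1$. Being odd, they are all at least $3$, and this
forces $a=b=c=3$.

Now $\ker(\A)$ is spanned by $p = (-2,1,1,\ldots)$ and $q = (1,-2,1,\ldots)$.
Therefore the first three coordinates of a vector in $\ker(\A)$ sum to zero,
and they determine that vector. Put
\[ u \,=\, \tfrac13 (2p+q) \,=\, (-1,0,1,\ldots). \]
Lemma~\ref{round} gives $z \in L$ with $(z_1,z_2,z_3) \leq (-1,0,1)$. Both
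sides sum to zero, so they are equal, and $u = z$ lies in $L$. Comparing the
first three coordinates, we also see that $u$ and $r$ are linearly
independent and that
\[ u + r \,=\, (0,1,-1,\ldots) \,=\, \tfrac13 (p+2r). \]
So $u$, $r$ and $u+r$ are convex combinations of $p,q,r$, and hence are
$\leq \one$. Thus $u,r$ is a squarefree pair.
\end{proof}

\section{Gr\"obner Bases and Minimal Generators}

We next turn a squarefree pair into a Gr\"obner basis. Let $n-d=2$. As in
\cite{DHS}, we work with a positive grading: we assume that no column of $\A$
is zero, so that the sum $\delta$ of the rows of $\A$ is a positive vector
orthogonal to $L$. In particular $z^+ \neq 0$ for every nonzero $z \in L$.
Zero columns are dealt with in Remark~\ref{zero}. We use three textbook facts.

\begin{itemize}
\item[(a)] Every reduced Gr\"obner basis of $I_\A$ consists of binomials
$g_z$ with $z \in L$ \cite[Corollary~4.4]{St}.
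\item[(b)] Two polynomials with coprime initial monomials are a Gr\"obner
basis of the ideal they generate (Buchberger; see \cite[Chapter~2]{CLO}).
\item[(c)] Every homogeneous generating set of a positively graded ideal
contains a generating set of the least possible size (Nakayama's lemma).
\end{itemize}

Given linearly independent $u,v \in L$, choose $\omega \in \R^n$ with
$\omega \cdot u = \omega \cdot v = 1$, and make $\omega$ positive by adding a
multiple of $\delta$. We say that a term order refining this weight is
{\em adapted} to $u,v$. It selects $x^{u^+}$, $x^{v^+}$ and $x^{(u+v)^+}$ as
the initial monomials of $g_u$, $g_v$ and $g_{u+v}$.

\begin{lemma} \label{basis}
If $u,v$ is a squarefree pair, then $g_u, g_v, g_{u+v}$ is a Gr\"obner basis
of $I_\A$, with squarefree initial monomials, for any term order adapted to
$u,v$.
\end{lemma}

\begin{proof}
Let $z = \alpha u + \beta v$, with $\alpha,\beta \in \R$, be a nonzero vector
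of $L$ such that $x^{z^+}$ is the initial monomial of $g_z$. By (a), it
suffices to show that $x^{z^+}$ is divisible by one of the squarefree
monomials $x^{u^+}$, $x^{v^+}$, $x^{(u+v)^+}$. Since
$\alpha + \beta = \omega \cdot z \geq 0$, we may assume by symmetry that
$\alpha > 0$.

Suppose $\beta \leq 0$. Wherever $u_i = 1$ we have $v_i \leq 0$, and so
$z_i > 0$. Hence $x^{u^+}$ divides $x^{z^+}$.

Suppose $\beta > 0$. Wherever $u_i+v_i = 1$ we have $\{u_i,v_i\} = \{0,1\}$,
and so $z_i > 0$. Hence $x^{(u+v)^+}$ divides $x^{z^+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{pair} provides a squarefree pair $u,v$. By
Lemma~\ref{basis}, $I_\A$ has a squarefree initial ideal whose reduced
Gr\"obner basis has at most three elements. If $I_\A$ needs three generators,
we are done.

Otherwise, by (c), two of $g_u,g_v,g_{u+v}$ generate $I_\A$. We claim that
one can pick a squarefree term from each of these two so that the picked
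terms are coprime. For $g_u$ and $g_v$, pick $x^{u^+}$ and $x^{v^+}$. Up to
symmetry, the remaining case is $I_\A = \langle g_v, g_{u+v} \rangle$. This
ideal contains $g_u$, so some monomial $M$ of $g_v$ or $g_{u+v}$ divides
$x^{u^+}$. Thus $M$ is squarefree and coprime to $x^{v^+} \neq 1$.
\begin{itemize}
\item If $M$ occurs in $g_{u+v}$, pick $M$ and $x^{v^+}$.
\item If $M$ occurs in $g_v$, then $M = x^{v^-}$. Pick $M$ and
$x^{(u+v)^+}$. They are coprime because $v_i < 0$ implies $u_i+v_i \leq 0$.
\end{itemize}
This proves the claim.

Up to sign, the two generators are $g_s$ and $g_t$, where $s,t \in L$ are
linearly independent and $x^{s^+}, x^{t^+}$ are the picked terms. By (b),
they are a Gr\"obner basis for any term order adapted to $s,t$. The initial
ideal is squarefree, and the reduced Gr\"obner basis has at most two
elements. It is a minimal generating set because an ideal of codimension $2$
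is not principal.
\end{proof}

\begin{remark} \label{zero} \rm
Theorem~\ref{main} also holds if some column of $\A$, say the $j$th, is zero.
Then $L = \Z e_j \oplus \Z t$ with $t_j = 0$, and
$I_\A = \langle x_j - 1, g_t \rangle$. As in the proof of
Proposition~\ref{pair}, the class $t+2L$ contains a vector $\leq \one$. So
some odd multiple of $t$ is $\leq \one$, and after a change of sign
$t \leq \one$. If $t^+ = 0$, then $t$ is supported on zero columns, so
$t = -e_k$ for some $k$, and we replace it by $e_k$. For a lexicographic order
that begins with a variable of $x^{t^+}$, the two generators have the coprime
squarefree initial monomials $x_j$ and $x^{t^+}$, and we conclude as above.
\end{remark}

\section{Recognizing Normality}

Only halves and thirds of lattice vectors were rounded in Section~2. This
observation leads to the criterion stated in the Introduction.

\begin{proof}[Proof of Theorem \ref{criterion}]
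Clearly (i) implies (ii). Assume (ii), and let $y \in \ker(\A)$ satisfy
$ky \in L$ with $k \in \{2,3\}$. Then
$k \A \lceil y \rceil = \A(k\lceil y \rceil - ky)$ lies in $\N\A$, and hence
so does $\A \lceil y \rceil$. Thus the conclusion of Lemma~\ref{round} holds
for every $y$ used in the proof of Proposition~\ref{pair}, and (iii) follows.

Finally, let $u,v$ be a squarefree pair, and let $h = \A m = \A y$ with
$m \in \Z^n$ and $y \in \R^n_{\geq 0}$. Write $y - m = \alpha u + \beta v$.
After adding integer multiples of $u$ and $v$ to $m$, and possibly exchanging
$u$ and $v$, we have $0 \leq \beta \leq \alpha < 1$. Then
\[ -m \,\leq\, y - m \,=\, (\alpha - \beta)\,u + \beta\,(u+v)
   \,\leq\, \alpha \one . \]
So the integer vector $m$ is nonnegative, and $h \in \N\A$. This proves (i).
\end{proof}

\begin{remark} \rm
The thirds cannot be dropped. For
\[ \A \,=\, \begin{bmatrix} 1&1&1&0 \\ 2&0&1&3 \end{bmatrix}, \]
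the semigroup $\N\A$ is $\N^2$ without the points $(0,j)$ with $3 \nmid j$.
It is closed under halving in $\Z\A = \Z^2$, but it is not normal. Here
$p,q,r$ are the vertices of a lattice triangle of covering radius one, the
terminal triangle of \cite{CSS}. The semigroup ring is free over
$\mathbb{K}[x_2,x_4]$ with basis $1,x_1,x_3$, so it is Cohen-Macaulay and
\[ I_\A \,=\, \langle\, x_2x_3x_4 - x_1^2,\;\; x_1x_3 - x_2^2x_4,\;\;
   x_1x_2 - x_3^2 \,\rangle . \]
Each generator has exactly one squarefree term. The product of these three
terms equals that of the other three, so no term order selects them all.

This example falls under the second case in the proof of
\cite[Lemma~7]{DHS} (arXiv version). There the Gale vectors of types $B_1$
and $F_2$ are inferred from squarefreeness to be $(1,1)$ and $(-1,-1)$,
whereas here they are $(2,1)$ and $(-1,-2)$. That case therefore needs one
more appeal to normality. In our proof this is the rounding of $(2p+q)/3$.
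\end{remark}

\begin{thebibliography}{9}

\bibitem{CSS} G.~Codenotti, F.~Santos and M.~Schymura,
The covering radius and a discrete surface area for non-hollow simplices,
arXiv:1903.02866.

\bibitem{CLO} D.~Cox, J.~Little and D.~O'Shea,
{\em Ideals, Varieties, and Algorithms}, Springer, New York, 1992.

\bibitem{DHS} P.~Dueck, S.~Ho\c{s}ten and B.~Sturmfels,
Normal toric ideals of low codimension,
{\em J. Pure Appl. Algebra} {\bf 213} (2009); arXiv:0801.3826.

\bibitem{GMT} I.~Garc\'{\i}a-Marco, I.~M\'arquez-Corbella and C.~Tatakis,
Toric ideals of graphs minimally generated by a Gr\"obner basis,
arXiv:2504.06216.

\bibitem{Ho} M.~Hochster,
Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and
polytopes, {\em Ann. of Math.} {\bf 96} (1972) 318--337.

\bibitem{KMS} G.~Kaya, P.~Mete and M.~\c{S}ahin,
Toric ideals of simple surface singularities, arXiv:1512.02376.

\bibitem{PS} I.~Peeva and B.~Sturmfels,
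Syzygies of codimension 2 lattice ideals,
{\em Math. Z.} {\bf 229} (1998) 163--194.

\bibitem{Se} A.~Seb\H{o},
Hilbert bases, Carath\'eodory's theorem and combinatorial optimization, in
{\em Integer Programming and Combinatorial Optimization},
University of Waterloo Press, 1990, 431--455.

\bibitem{St} B.~Sturmfels,
{\em Gr\"obner Bases and Convex Polytopes},
University Lecture Series 8, Amer. Math. Soc., Providence, 1996.

\end{thebibliography}

\end{document}
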